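\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}
\begin{frontmatter}

\title{The sharp-interface limit of active Cahn--Hilliard equations at arbitrary activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

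\begin{abstract}
We prove the sharp-interface limit for the non-variational equations
\[
\partial_tu=\Delta_gm+S(x,u),\qquad
\e m=F\bigl(u,\e|\nabla_gu|,\e^2\Delta_gu\bigr)
\]
on a closed Riemannian manifold of any dimension $d\ge2$. The class contains Active Model B and the active equation of Mitrovi\'c, Novak and \v Sukurica with a smooth classifier. The activity is of arbitrary size. For well-prepared data, and as long as the limit is smooth, the interfaces converge in $C^2$ and the chemical potentials converge uniformly, both at rate $\e$, to a Mullins--Sekerka flow with an explicit positive capillary coefficient.

Neither a free energy nor the self-adjoint spectral estimate of the passive theory is available. We show instead, by total positivity, that every monotone planar front has real non-positive spectrum at every transverse wave number. A blow-up argument turns this into a maximum-norm estimate for the linearisation about a curved moving front, on the full time scale of the interface motion.
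\end{abstract}

\begin{keyword}
Cahn--Hilliard equation \sep Active Model B \sep sharp-interface limit \sep Mullins--Sekerka flow \sep total positivity

\texttt{AMS subject classifications:} 35B25, 35K35, 35K55, 35R35, 58J35, 82C26.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{From active phase fields to interface motion}

The Cahn--Hilliard equation describes phase separation as the descent of a free energy. Once the domains are much larger than the layers between them, their boundaries move by the Mullins--Sekerka flow \cite{Pego,ABC}. Active field theories add to the chemical potential a term that does not come from an energy. The basic example is Active Model B \cite{Wittkowski},
\begin{equation}\label{AMB}
\partial_tu=\Delta_g\bigl(W'(u)-\Delta_gu+\lambda|\nabla_gu|^2\bigr),
\qquad W(u)=\tfrac14(1-u^2)^2 .
\end{equation}
A second example, in which the activity also affects the highest derivatives, was introduced by Mitrovi\'c, Novak and \v Sukurica \cite{MNS}. Apart from an anchoring source it reads
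\begin{equation}\label{MNS}
\partial_tu=\Delta_g\bigl(W'(u)-\mu\Delta_gu-\nu a(\Delta_gu)|\nabla_gu|\bigr),
\end{equation}
where $\mu,\nu>0$ and the classifier $a$ is bounded and non-decreasing with $a(0)=0$.

The main question about such models is what activity does to the motion of large domains. For \eqref{AMB}, simulations and formal arguments indicate that it shifts the coexisting densities but leaves ordinary Ostwald ripening in place \cite{Wittkowski}. For \eqref{MNS}, the paper \cite{MNS} constructs weak solutions and treats steep classifiers at fixed layer width. Its computations suggest that activity promotes coarsening, but it does not derive a law of motion.

We derive that law, for both equations at once. We put the equation on the dilated manifold $(M,\e^{-2}g)$, allow a source of strength $\e^3$, and observe it for times of order $\e^{-3}$. In the variables of $(M,g)$ this gives
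\begin{equation}\label{eq}
\partial_tu=\Delta_gm+S(x,u),\qquad
\e m=F\bigl(u,\e|\nabla_gu|,\e^2\Delta_gu\bigr).
\end{equation}
In this scaling the active term is as large as the passive ones inside the layer.

\subsection{Analytical obstruction and stability mechanism}

The passive proof of \cite{ABC} compares the solution with an approximate one in $H^{-1}$. It needs Chen's lower bound \cite{Chen94} for the quadratic form of the linearised chemical potential. That bound has no active counterpart. Let $U$ be the planar front, $\phi=U'$, and $L$ the linearisation of $F$ at $U$, so that $L\phi=0$. Then
\[
\langle L(\phi+\tau y),\phi+\tau y\rangle=\tau\langle y,L^*\phi\rangle+O(\tau^2).
\]
Hence the form is indefinite unless $L^*\phi=0$, which fails for \eqref{AMB} whenever $\lambda\neq0$. A weight symmetrises $L$, but it destroys the symmetry of the outer Laplacian.

We use order in place of symmetry. At each transverse wave number, the planar linearisation is a product of two Sturm--Liouville operators. Their Green functions are totally non-negative, and this property survives composition. It forces the spectrum to be real and stable.

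To pass to curved fronts we argue by contradiction in a weighted maximum norm. Rescaling a supposed counterexample produces an entire solution of one of three problems: the planar linearisation, the flat linearised Mullins--Sekerka problem, or a heat equation in one phase. Each of them has a Liouville theorem. The resulting estimate is precise enough to absorb the non-differentiable factor $|\nabla_gu|$ in \eqref{MNS}.

\subsection{Main results and their significance}

Let $u_-<u_+$ be the end states of $U$, and put $[U]=u_+-u_-$.

\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main} shows that well-prepared solutions of \eqref{eq} exist for as long as the flow
\begin{equation}\label{MS}
-\Delta_gm=S(x,u_\pm)\ \text{ in }\Omega_t^\pm,\qquad
m=\sigma\kappa,\quad [U]\,V=-[\partial_{\mathbf n}m]\ \text{ on }\Gamma_t
\end{equation}
is smooth, and converge to it. The chemical potential converges in $L^\infty$ and the interface in $C^2$, both at rate $\e$. The coefficient $\sigma>0$ is given by \eqref{sigma}. By Proposition~\ref{prop:fronts}, the theorem applies to \eqref{AMB} for every $\lambda\in\R$, and to \eqref{MNS} for all $\mu,\nu>0$ and every smooth classifier.

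\item Theorem~\ref{thm:spectrum} proves spectral stability of the planar front at all wavelengths, including those comparable to its width.

\item Theorem~\ref{thm:linear} is the uniform linear estimate that replaces Chen's inequality.

\item Proposition~\ref{prop:faster} shows that, for \eqref{MNS} with an arctangent classifier, weak activity strictly increases $\sigma$ and thus speeds up the limit flow.
\end{enumerate}

When $S=0$, the limit is the passive flow on a different clock. A gradient structure that the equation lacks therefore reappears at large scales.

\subsection{Relation to earlier work}

The passive limit was derived formally by Pego \cite{Pego} and proved for smooth flows by Alikakos, Bates and Chen \cite{ABC}. Prescribed forcing is treated in \cite{AKO}, and a global varifold limit in \cite{Chen96}. These proofs use the variational form of the chemical potential. Equations with a passive chemical potential and a reaction term lead formally to \eqref{MS}; see \cite{GLNS}.

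For \eqref{AMB}, the front and the shifted coexistence condition are due to \cite{Wittkowski}. Generalised surface tensions were computed in \cite{Solon,Tjhung}, and the relaxation of capillary waves in \cite{Fausti}; see also \cite{Burekovic,Sarfati}. Our $\sigma$ agrees with these formal predictions, and the formula for \eqref{AMB} is not new. To our knowledge, convergence has not been proved before for either \eqref{AMB} or \eqref{MNS}.

Several tools are borrowed. The expansions follow \cite{Pego,ABC}, with the interface corrected order by order as in \cite{CCO}. Total positivity of Green functions and its spectral consequences are due to Gantmacher and Krein \cite{GK}; see \cite{Pinkus}, and see \cite{Albert} for a different use in wave stability. Approximation of spectra by truncation is standard \cite{SS}. Proving estimates by scaling and Liouville theorems follows Simon \cite{Simon}, and splitting off the translation mode in such arguments is familiar from the Allen--Cahn equation \cite{dPKW}. The passive planar spectrum is analysed by self-adjoint methods in \cite{KKT}.

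\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the hypotheses and checks them for both models. Section~\ref{sec:planar} treats the planar front, and Section~\ref{sec:approx} builds approximate solutions. The linear estimate is proved in Section~\ref{sec:linear} and the convergence theorem in Section~\ref{sec:limit}.

\section{Model and preliminaries}\label{sec:model}

\subsection{Geometric setting and notation}

Throughout, $(M,g)$ is smooth, closed and connected, of dimension $d\ge2$. A non-empty closed hypersurface $\Gamma_t$ separates $M$ into open sets $\Omega_t^\pm$; none of these sets need be connected. The signed distance $\rho$ is positive in $\Omega_t^+$. On $\Gamma_t$ we put
\[
\mathbf n=\nabla_g\rho,\qquad \kappa=-\Delta_g\rho,\qquad V=-\partial_t\rho,
\]
and $[\,\cdot\,]$ is the value from $\Omega^+_t$ minus the value from $\Omega^-_t$. A smooth solution of \eqref{MS} is a smooth family $(\Gamma_t)_{0\le t\le T}$ together with a continuous $m$ that is smooth up to $\Gamma_t$ from both sides. We take such a solution as given; see \cite{CHY,ES} for the local theory in Euclidean domains.

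We write $\jz=1+|z|$. The positive constants $c,C$ never depend on $\e$.

\subsection{The active family and its front}

\begin{assumption}\label{ass}
The functions $G$, $a$, $S$ are smooth, $a(0)=0$, and
\[
F(u,q,r)=G(u,q^2,r)-a(r)q .
\]
Moreover:
\begin{enumerate}[(i)]
\item $F_r(u,q,r)<0$ whenever $q\ge0$;
\item there is a solution $U$ of $F(U,U',U'')=0$ on $\R$ with $U'>0$ and $(U,U',U'')\to(u_\pm,0,0)$ as $z\to\pm\infty$, and $F_u(u_\pm,0,0)>0$.
\end{enumerate}
\end{assumption}

Let $A=-F_r$, $B=F_q$ and $D=F_u$, evaluated at $(U,U',U'')$. Their limits at $\pm\infty$ are $A_\pm>0$, $0$ and $D_\pm>0$. The end states are thus hyperbolic saddles of the front equation. Consequently $\phi=U'$ is comparable to $\exp(-\sqrt{D_\pm/A_\pm}\,|z|)$ on the two half-lines. All derivatives of $\phi$, and the differences between $U,A,B,D$ and their limits, are $O(\phi)$. Define
\[
L=-A\partial_z^2+B\partial_z+D,\qquad
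\Lambda(z)=\exp\Bigl(-\int_0^z\frac BA\Bigr),\qquad
\psi=\frac{\Lambda\phi/A}{\int_\R\Lambda\phi/A}.
\]
The weight $\Lambda$ is bounded above and below by positive constants. Since $L\phi=0$,
\begin{equation}\label{factor}
L(\phi y)=-\frac{A}{\Lambda\phi}\,(\Lambda\phi^2y')' .
\end{equation}
In particular $L^*\psi=0$, and the bounded solutions of $Lv=0$ are the multiples of $\phi$. The capillary coefficient is
\begin{equation}\label{sigma}
\sigma=\int_\R A\phi\psi\,dz=\frac{\int_\R\Lambda\phi^2\,dz}{\int_\R\Lambda\phi/A\,dz}>0 .
\end{equation}

Let $\mathcal E$ be the class of smooth $f$ for which there are polynomials $f^\pm$ such that each derivative of $f-f^\pm$ is $O(\jz^C\phi)$ as $z\to\pm\infty$. Smooth dependence on parameters is allowed, with the same bounds for parameter derivatives.

\begin{lemma}\label{lem:ode}
If $f\in\mathcal E$ and $\int\psi f=0$, then $Lv=f$, $v(0)=0$ has a unique solution in $\mathcal E$. The polynomials $v^\pm$ are determined by $(D_\pm-A_\pm\partial_z^2)v^\pm=f^\pm$.
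\end{lemma}

\begin{proof}
Subtracting a smooth function that equals $v^\pm$ near $\pm\infty$, we may assume $f^\pm=0$. By \eqref{factor},
\[
v=\phi(z)\int_0^z\frac1{\Lambda\phi^2}(y)\int_y^\infty\frac{\Lambda\phi f}{A}\,dy'\,dy
\]
is a solution. The inner integral is $O(\langle y\rangle^C\phi^2)$ at both ends, because $\int\psi f=0$. Multiples of $\phi$ adjust the value at $0$.
\end{proof}

We denote by $\Theta\in\mathcal E$ the bounded solution of $L\Theta=1-A\phi/\sigma$, $\Theta(0)=0$.

Subtracting a constant $\bar m$ from the chemical potential does not change \eqref{AMB} or \eqref{MNS}. Put $m_*=2/(3\sqrt3)$. For $|\bar m|<m_*$, the equation $W'=\bar m$ has roots $u_-<u_0<u_+$, and $W''(u_\pm)>0$.

\begin{proposition}\label{prop:fronts}
Assumption~\ref{ass} holds, for a suitable $|\bar m|<m_*$, in the following cases.
\begin{enumerate}[(i)]
\item $F=W'(u)-\bar m-r+\lambda q^2$ with $\lambda\in\R$. Here
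\[
\sigma=\int_\R e^{-2\lambda U}U'^2\,dz\Big/\int_{u_-}^{u_+}e^{-2\lambda u}\,du .
\]
\item $F=W'(u)-\bar m-\mu r-\nu a(r)q$ with $\mu,\nu>0$ and $a$ smooth, bounded and non-decreasing, $a(0)=0$. If $a$ is odd, one can take $\bar m=0$ and $U$ odd.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the existence of $U$ needs proof. Regard $q=U'$ as a function of $u$.

(i) The front equation is $\frac{d}{du}(e^{-2\lambda u}q^2/2)=e^{-2\lambda u}(W'-\bar m)$. The integral of the right side over $(u_-,u_+)$ is positive at $\bar m=-m_*$ and negative at $\bar m=m_*$. Choose $\bar m$ where it vanishes. Then $q^2$ is positive on $(u_-,u_+)$ and has double zeros at the ends, which gives $U$. Also $A=1$ and $\Lambda$ is proportional to $e^{-2\lambda U}$.

(ii) For $q\ge0$, the equation $\mu r+\nu a(r)q=W'(u)-\bar m$ determines $r=U''$ smoothly. It has the sign of $W'-\bar m$, and
\[
|W'-\bar m|-\nu\|a\|_\infty q\le\mu|r|\le|W'-\bar m| .
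\]
So the unstable branch of $(u_-,0)$ and the stable branch of $(u_+,0)$ in $\{q>0\}$ reach the line $u=u_0$, with $q$ increasing towards that line. They arrive at heights $q_\mp(\bar m)>0$ that are continuous in $\bar m$. As $\bar m\to m_*$, the points $u_-$ and $u_0$ merge, so $q_-\to0$. On the other hand,
\[
\tfrac\mu2 q_+^2\ge\int_{u_0}^{u_+}|W'-\bar m|\,du-Cq_+,
\]
so $q_+$ stays away from $0$. The roles are reversed as $\bar m\to-m_*$. Hence $q_-=q_+$ for some $\bar m$. For odd $a$, reflection gives this equality at $\bar m=0$.
\end{proof}

The anchoring term of \cite{MNS}, with smooth data, is an admissible $S$. So is $S=0$.

\section{The planar front: spectrum and a Liouville theorem}\label{sec:planar}

For a transverse wave number $k\ge0$ put $L_1=k^2-\partial_z^2$ and $L_2=L+k^2A$. The linearisation about the planar front is $-L_1L_2$.

A kernel $K$ is totally non-negative if $\det(K(x_i,y_j))\ge0$ for all finite increasing sequences $(x_i)$, $(y_j)$ of equal length. We use three classical facts on compact intervals \cite{GK,Pinkus}.
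\begin{enumerate}[(a)]
\item The kernel $\alpha(\min\{x,y\})\beta(\max\{x,y\})$ is totally non-negative if $\alpha,\beta>0$ and $\alpha/\beta$ is increasing in the interior.
\item The property is preserved by composition and by positive weights.
\item The eigenvalues of a continuous totally non-negative kernel are real and non-negative.
\end{enumerate}

\begin{theorem}[Spectral stability]\label{thm:spectrum}
The operator $\omega+L_1L_2:C_b^4(\R)\to C_b(\R)$ is invertible if $\omega\in\mathcal O:=\mathbb C\setminus(-\infty,0]$. It is also invertible if $\omega=0$ and $k>0$.
\end{theorem}

\begin{proof}
\step{Step 1: Fredholm property.}
The limiting symbols at $\pm\infty$ are
\[
\omega+(k^2+\xi^2)\bigl(D_\pm+A_\pm(k^2+\xi^2)\bigr).
\]
They are even in $\xi$ and have no real zeros. Each limiting equation therefore has two growing and two decaying modes. So the operator is Fredholm of index zero, and its null functions decay exponentially \cite{Palmer}. It suffices to prove injectivity. By \eqref{factor}, $L_2(\phi y)=0$ is equivalent to
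\begin{equation}\label{sturm}
(\Lambda\phi^2y')'=k^2\Lambda\phi^2y .
\end{equation}
If $\omega=0$ and $k>0$, a null function $w=\phi y$ satisfies $L_2w=0$. Multiplying \eqref{sturm} by $\bar y$ and integrating gives $w=0$.

For large positive $\omega$, injectivity follows from G\aa rding's inequality. By the analytic Fredholm theorem, the exceptional $\omega$ form a discrete subset of $\mathcal O$.

\step{Step 2: bounded intervals.}
Let $I_n=[-n,n]$. By \eqref{sturm}, a non-trivial solution of $L_2w=0$ that vanishes at one end of $I_n$ has no other zero in $I_n$. The Dirichlet Green function $G_2$ of $L_2$ thus has the form (a) up to a positive weight. The monotonicity of $\alpha/\beta$ follows from the sign of the Wronskian. The same holds for the Green function $G_1$ of $L_1$. By (b) and (c), $G_2G_1$ has only non-negative eigenvalues. The problem
\begin{equation}\label{trunc}
(\omega+L_1L_2)w=f\ \text{ in }I_n,\qquad w=L_2w=0\ \text{ on }\partial I_n
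\end{equation}
reads $(1+\omega G_2G_1)w=G_2G_1f$. It is therefore uniquely solvable for $\omega\in\mathcal O$, and the solution is holomorphic in $\omega$.

\step{Step 3: passage to the line.}
Suppose that $\omega_0\in\mathcal O$ is exceptional. Choose a closed disc in $\mathcal O$ around $\omega_0$ with no exceptional point on its boundary circle. We claim that solutions of \eqref{trunc} satisfy $\|w\|_\infty\le C\|f\|_\infty$ on this circle, for all large $n$.

Otherwise there are solutions with $\|w_n\|_\infty=1$ and $f_n\to0$. They are bounded in $C^4$ by the equation and interpolation. Centre them at a maximum point of $|w_n|$ and pass to the limit. We obtain a bounded non-zero solution, with $\omega$ on the circle, of one of three homogeneous problems:
\begin{itemize}
\item the original equation on $\R$;
\item a limiting equation on $\R$;
\item a limiting equation on a half-line, with $w=w''=0$ at the end point.
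\end{itemize}
The first is excluded by the choice of the circle, and the second by Step 1. Odd reflection reduces the third to the second. This proves the claim.

By the maximum modulus principle, the same bound holds at $\omega_0$. Applied to cut-offs of an exponentially decaying null function, it gives a contradiction.
\end{proof}

\begin{corollary}[Liouville theorem]\label{cor:liouville}
Let $\gamma\ge0$, and let $w=h(s,t)\phi(z)+v(z,s,t)$ solve
\[
\partial_tw+\gamma w=\Delta(L-A\Delta_s)w\qquad\text{for }(z,s,t)\in\R\times\R^{d-1}\times\R .
\]
Assume $\int A\psi v\,dz=0$, $|v|\le C\jz^{-1/2}$ and $|h|\le C(1+|s|^{3/2}+|t|^{1/2})$. Then $v=0$, and $h$ is affine in $s$ and independent of $t$. If $\gamma>0$, then $h=0$.
\end{corollary}

\begin{proof}
By interior regularity, $w$ is a smooth function of $(s,t)$ with values in $C_b^4(\R)$, and its derivatives grow at most polynomially. Take the Fourier transform in $(s,t)$, with dual variables $(\xi,\tau)$. The symbol is $i\tau+\gamma+L_1L_2$ with $k=|\xi|$. By Theorem~\ref{thm:spectrum} it has a smooth inverse everywhere if $\gamma>0$, and away from the origin if $\gamma=0$.

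So $w=0$ in the first case. In the second, $w$ is a polynomial in $(s,t)$, and so are $h=\sigma^{-1}\int A\psi w\,dz$ and $v$. The growth bounds show that $h$ is affine in $s$ and independent of $t$, and that $v=v(z)$. Then $(Lv)''=0$, and decay gives $Lv=0$. Hence $v$ is a multiple of $\phi$, which vanishes by the orthogonality condition.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

Let $\Sigma_t$ be a smooth family of hypersurfaces parametrised by $s\in\Gamma_0$. From now on $\rho,\kappa,V,\Omega^\pm$ refer to $\Sigma_t$. The function $\kappa$ is always computed in the metric $g$.

Fix $\delta>0$ so small that $(\rho,s)$ are Fermi coordinates on $\{|\rho|<4\delta\}$. The \emph{tube} is $\{|\rho|<2\delta\}$. Let $\chi=\chi(\rho)$ be a cut-off supported in the tube and equal to $1$ for $|\rho|\le\delta$. Put $z=\hat\rho/\e$, where $\hat\rho$ is a smooth, odd, non-decreasing, $1$-Lipschitz function of $\rho$ that equals $\rho$ in the tube and is constant for $\rho\ge3\delta$.

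The \emph{dilated variables} are the metric $\e^{-2}g$ and the time $t/\e^3$, which we again call $t$. We write $\nabla$, $\Delta$, $\Delta_\Sigma$ for the dilated operators, $\nabla^\top$ for the part of $\nabla$ orthogonal to $\nabla z$, and $T_\e=T/\e^3$. Then $|z|$ is comparable to the distance from $\Sigma_t$, and $|z|\le C/\e$. Equation \eqref{eq} becomes
\begin{equation}\label{dilated}
\partial_tu=\Delta\bigl(\cF[u]-E[u]\bigr)+\e^3S(x,u),
\end{equation}
where we have separated a smooth operator from a remainder:
\[
\cF[u]=G(u,|\nabla u|^2,\Delta u)-a(\Delta u)\nabla z\cdot\nabla u,\qquad
E[u]=a(\Delta u)\bigl(|\nabla u|-\nabla z\cdot\nabla u\bigr).
\]
The leading effect of $E$ will be cancelled by means of the function
\begin{equation}\label{b}
b(s,t)=\frac{\sigma^2|\nabla_{g,\Sigma}\kappa|_g^2}{2\int\psi\phi\,dz}\int_\R\psi\,\frac{a(U'')}{\phi}\,\Theta^2\,dz .
\end{equation}

\begin{proposition}\label{prop:approx}
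Let $(\Gamma_t,m)$ be a smooth solution of \eqref{MS} on $[0,T]$. For small $\e$ there are hypersurfaces $\Sigma_t$, $t\in\R$, and smooth functions $u_A,m_A$ with the following properties.
\begin{enumerate}[(i)]
\item In the original variables, $\Sigma$ is bounded in $C^\infty$ uniformly in $\e$, and stationary for large $|t|$. For $0\le t\le T$ it is a normal graph over $\Gamma_t$ of size $O(\e)$ in every $C^k$, and $|m_A-m|\le C\e$.
\item In the dilated variables, $u_A=U(0)$ on $\Sigma$, and
\begin{equation}\label{jet}
\begin{gathered}
u_A=U+O(\e),\qquad \nabla u_A=\phi\nabla z+O(\e^{1/2}\phi+\e^2),\\
\Delta u_A=U''+O(\e^{1/2}\phi+\e^3).
\end{gathered}
\end{equation}
In the tube,
\begin{equation}\label{tang}
u_A=U+\e\sigma\kappa\Theta+O(\e^2\jz),\qquad
\nabla^\top u_A=\e\sigma\Theta\nabla^\top\kappa+O(\e^3\jz).
\end{equation}
These bounds hold in every $C^k$ norm on unit balls.
\item For $0\le t\le T_\e$, with errors in $C^1$,
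\begin{equation}\label{residual}
\begin{aligned}
\partial_tu_A&=\Delta(\e m_A)+\e^3S(x,u_A)+O(\e^8),\\
\cF[u_A]&=\e m_A+\e^4\chi b\phi+O(\e^8).
\end{aligned}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the original variables.

\step{Step 1: expansions about an arbitrary family $\Sigma$.}
We solve, as formal series in $\e$,
\begin{equation}\label{formal}
\partial_tu-\Delta_gm-S(x,u)=\e^{-1}\psi(z)\sum_{j\ge0}\e^j\mathcal R_j(s,t),\qquad
\cF[u]=\e m+\e^4b\phi(z).
\end{equation}
The defects $\mathcal R_j$ are among the unknowns. The outer series $\sum\e^j(u_j^\pm,m_j^\pm)$ have coefficients smooth on $\overline{\Omega^\pm}$, with $u_0^\pm=u_\pm$. They solve \eqref{formal} without the terms containing $\psi$ and $\phi$. The inner series $\sum\e^j(U_j,M_j)(z,s,t)$ have coefficients in $\mathcal E$, with $U_0=U$. Matching means
\begin{equation}\label{match}
U_j^\pm=\sum_{l\le j}\frac{z^l}{l!}\partial_\rho^lu_{j-l}^\pm\big|_\Sigma,\qquad
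M_j^\pm=\sum_{l\le j}\frac{z^l}{l!}\partial_\rho^lm_{j-l}^\pm\big|_\Sigma .
\end{equation}
In Fermi coordinates, $\e^2\Delta_g=\partial_z^2-\e\kappa\partial_z+O(\e^2)$ and $\partial_t=-\e^{-1}V\partial_z+O(1)$, with full expansions whose coefficients are polynomials in $z$. Comparing powers of $\e$ gives
\begin{align}
\partial_z^2M_j&=Q_j-\psi\mathcal R_{j-1},& LU_{j+1}&=M_j+P_j,\label{inner}\\
\Delta_gm_j^\pm&=q_j^\pm,& D_\pm u_{j+1}^\pm&=m_j^\pm+p_j^\pm .\label{outer}
\end{align}
Here $\mathcal R_{-1}=0$. The functions $P_j,Q_j\in\mathcal E$ and $p_j^\pm,q_j^\pm$ involve only coefficients of $u$ of index at most $j$ and coefficients of $m$ of index less than $j$. In particular,
\[
Q_0=0,\qquad P_0=-\kappa A\phi,\qquad q_0^\pm=-S(x,u_\pm),\qquad Q_1=-V\phi .
\]

Suppose these earlier coefficients are known and matched. Taking asymptotic polynomials in the inner equations is the same as Taylor expanding the outer equations at $\rho=0$. Hence every solution $M_j$ of the first equation in \eqref{inner} has the terms with $l\ge2$ required by \eqref{match}.

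Three free parameters remain: $\mathcal R_{j-1}$ and two constants of integration. Since $\int\psi=1$, the two prescribed slopes $\partial_\rho m_{j-1}^\pm$ determine $\mathcal R_{j-1}$ and one constant. For $j=0$ we simply take $M_0$ independent of $z$. The condition $\int\psi(M_j+P_j)\,dz=0$ determines the other constant.

The constant terms of $M_j^\pm$ now give Dirichlet data for $m_j^\pm$. Then \eqref{outer} determines $m_j^\pm$ and $u_{j+1}^\pm$. Lemma~\ref{lem:ode} gives $U_{j+1}$ with $U_{j+1}|_{z=0}=0$. It is matched, because $D_\pm-A_\pm\partial_z^2$ is injective on polynomials. This completes the induction. The first terms are
\[
M_0=\sigma\kappa,\qquad U_1=\sigma\kappa\Theta,\qquad
\mathcal R_0=-[U]V-[\partial_{\mathbf n}m_0].
\]
Thus $\mathcal R_0=0$ says exactly that $\Sigma$ solves \eqref{MS}.

Truncate the series at a large order $K$ and glue them with a cut-off in $\rho/\e^{1/2}$. By \eqref{match}, the inner and outer sums differ by $O(\e^{K/2})$ on the overlap. The glued functions $u_A,m_A$ satisfy \eqref{formal}, with the sum restricted to $j<K$ and with $\psi,\phi$ cut off by $\chi$. The errors are $O(\e^{K/2-C})$ in $C^1$, where $C$ is independent of $K$.

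Since $u_0^\pm$ is constant, $U_j^\pm$ has degree at most $j-1$ for $j\ge1$. Also $\e\jz^C\phi=O(\e^{1/2}\phi+\e^3)$. These two facts give (ii), and \eqref{match} gives $m_A=m_0^\pm+O(\e)$.

\step{Step 2: choice of $\Sigma$.}
Let $\Sigma$ be the normal graph of $\eta$ over $\Gamma$. Step 1 uses only differentiation, Lemma~\ref{lem:ode} and Dirichlet problems. After pulling back to the domains of $\Gamma$, each $\mathcal R_j(\eta)$ is therefore a smooth function of $\eta$ near $0$ in $C^\infty([0,T]\times\Gamma_0)$, with a finite loss of derivatives.

We have $\mathcal R_0(0)=0$. The variation of $\kappa$ is $\Delta_{g,\Gamma}\eta$ to leading order, and both Dirichlet-to-Neumann maps have principal symbol $|\xi|$. Hence
\[
-\mathcal R_0'(0)=[U]\partial_t+2\sigma(-\Delta_{g,\Gamma})^{3/2}+\mathcal B(t),
\]
where $\mathcal B$ is a smooth family of pseudodifferential operators of order at most two. This is the linearised Mullins--Sekerka operator. Since $\sigma>0$, the standard energy estimates in each $H^k$ solve its Cauchy problem in $C^\infty$.

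Put $\mathcal R^\e=\sum_{j<K}\e^j\mathcal R_j$, so that $\mathcal R^\e(0)=O(\e)$. Suppose that $\eta=O(\e)$ and $\mathcal R^\e(\eta)=\e^kf$, where $k\ge1$ and $f$ is bounded in $C^\infty$. Solve $\mathcal R_0'(0)\eta'=-f$ with $\eta'|_{t=0}=0$. Taylor's formula gives $\mathcal R^\e(\eta+\e^k\eta')=O(\e^{k+1})$. After finitely many steps the defect is $O(\e^K)$, and (iii) follows if $K$ is large.

Finally, extend $\Sigma$ to $t\in\R$ with uniform bounds, stationary for large $|t|$, and apply Step 1 to the extension. Property (ii) holds for all times, since it does not require the defect to be small.
\end{proof}

\section{The linearised problem: a uniform estimate by blow-up}\label{sec:linear}

This section uses the dilated variables.

\subsection{Functional framework}

Let $\cL$ be the linearisation of $\cF$ at $u_A$, and let $\cS=\e^3S_u(x,u_A)$. We study
\begin{equation}\label{lin}
\partial_tw+\gamma w=\Delta m+\cS w+f_0,\qquad m=\cL w+f_2 .
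\end{equation}
By \eqref{jet}, with errors referring to the coefficients,
\begin{equation}\label{Lexp}
\begin{aligned}
\cL&=L-A\Delta_\Sigma+O(\e\jz)&&\text{in the tube},\\
\cL&=D_\pm-A_\pm\Delta+O(\e+e^{-c|z|})&&\text{in }\Omega^\pm .
\end{aligned}
\end{equation}
The time derivative at fixed $(z,s)$ has the form $\partial_t^\circ=\partial_t+\e^2X_\Sigma\cdot\nabla$ with $X_\Sigma$ bounded. We extend it to $M$ so that $\partial_t^\circ z=0$.

The approximate translation mode is
\[
\Phi=\chi\,(\phi+\e\sigma\kappa\Theta').
\]
For $u^1=U+\e\sigma\kappa\Theta$, the definition of $\Theta$ gives
\[
F(u^1,u^1_z,u^1_{zz}-\e\kappa u^1_z)=\e\sigma\kappa+O(\e^2),
\]
and the $z$-derivative of the remainder is $O(\e^2e^{-c|z|})$. Differentiating in $z$ and using \eqref{tang} yields $\cL\Phi=O(\e^2e^{-c|z|})$. Therefore, for $h=h(s,t)$,
\begin{equation}\label{mode}
\cL(h\Phi)=-\chi A\phi\,\Delta_\Sigma h+e^{-c|z|}\,O\bigl(\e^2|h|+\e|\nabla h|+\e|\nabla^2h|\bigr).
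\end{equation}
The same holds in local H\"older norms. Every $w$ has a unique decomposition
\begin{equation}\label{split}
w=h(s,t)\Phi+v,\qquad \int\chi A\psi\,v\,dz=0\quad\text{for all }(s,t).
\end{equation}

For $X=(x,t)$ let $Q_r(X)=B_r(x)\times(t-r^4,t]$. Let $\|w\|_{k,X}$ be the norm of $L^\infty_tC_x^{k,1/2}$ on $Q_1(X)$. The data are measured by
\[
\sY=\e^{-3}\sup|f_0|+\sup_X\jz^{2/3}\|f_2\|_{0,X}+\e^{-1/2}\sup_{s,t}\Bigl|\int\chi\psi f_2\,dz\Bigr| .
\]

Equation \eqref{lin} is a uniformly parabolic fourth-order equation in divergence form, with uniformly smooth coefficients. For bounded $\gamma$, the interior Schauder estimate of Dong and Zhang \cite{DZ} gives
\begin{equation}\label{schauder}
\|w\|_{2,X}\le C\Bigl(\|w\|_{L^2(Q_4(X))}+\|f_0\|_{L^\infty(Q_4(X))}+\|f_2\|_{L^\infty_tC_x^{1/2}(Q_4(X))}\Bigr).
\end{equation}
The right side also bounds a H\"older norm in time of $w$, $\nabla w$ and $\nabla^2w$. No time regularity of the data is required.

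\begin{theorem}[Uniform linear estimate]\label{thm:linear}
For small $\e$, the solution of \eqref{lin} on $[0,T_\e]$ with $\gamma=0$ and $w(0)=0$ satisfies
\[
|\!|\!|w|\!|\!|:=\e^{3/2}\sup|h|+\e^{1/2}\sup|\nabla h|+\sup_X\bigl(\|\nabla^2h\|_{0,X}+\|v\|_{2,X}\bigr)\le C\,\sY .
\]
\end{theorem}

We first prove an a priori estimate on $M\times\R$, with damping. Testing \eqref{lin} with $w$ and using $\|\nabla w\|_2^2\le\|w\|_2\|\Delta w\|_2$, we find $\gamma_1>0$, independent of $\e$, such that
\begin{equation}\label{energy}
\frac d{dt}\|w\|_2^2+\|w\|_2^2\le C\bigl(\|f_0\|_2^2+\|f_2\|_2^2\bigr)\qquad\text{when }\gamma=\gamma_1 .
\end{equation}
We write $\gamma=\gamma_1\ell^{-3}$ with $1\le\ell\le1/\e$. Thus $\ell$ is the length at which damping balances the Mullins--Sekerka dynamics.

On the interface we use the distance
\[
\mathrm d(X,X')=\e^{-1}\operatorname{dist}_g(s,s')+|t-t'|^{1/3}.
\]
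To compare gradients at different points, we identify $\nabla h$ with the list $(\e Y_jh)_j$, for a fixed finite family of smooth vector fields $Y_j$ spanning $T\Gamma_0$. Define
\begin{align*}
\sH={}&\ell^{-3/2}\sup|h|+\ell^{-1/2}\sup|\nabla h|\\
&+\sup\frac{|\nabla h(X)-\nabla h(X')|}{(1+\mathrm d(X,X'))^{1/2}}
+\sup\frac{|h(s,t)-h(s,t')|}{(1+|t-t'|)^{1/2}},\\
\sN={}&\sH+\sup\jz^{1/2}|v| .
\end{align*}

Given a base point $X_0=(s_0,t_0)$, choose a chart of $\Gamma_0$ centred at $s_0$ and dilate it by $1/\e$. Normalise it so that the metric of $\Sigma_{t_0}$ is Euclidean at $s_0$. Let $P(s)$ be the affine Taylor polynomial of $h(\cdot,t_0)$ at $s_0$ in this chart. Over a distance $\mathrm d$, the variation of the $Y_j$ contributes to differences of $\nabla h$ at most
\[
C\e\,\mathrm d\,\ell^{1/2}\sH\le C(\e\ell)^{1/2}\mathrm d^{1/2}\sH .
\]
Hence, in the chart and with $\mathrm d=\mathrm d(\cdot,X_0)$,
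\begin{equation}\label{taylor}
\begin{gathered}
|h-P|\le C\sH(1+\mathrm d)^{3/2},\qquad
|\nabla(h-P)|\le C\sH(1+\mathrm d)^{1/2},\\
|\nabla^2P|\le C\e\ell^{1/2}\sH .
\end{gathered}
\end{equation}

\subsection{Local bounds and the Gibbs--Thomson relation}

\begin{lemma}\label{lem:local}
Every bounded solution of \eqref{lin} on $M\times\R$ satisfies
\begin{gather}
\jz^{1/2}\bigl(\|v\|_{2,X}+|m|\bigr)+\|\nabla^2h\|_{0,X}\le C(\sN+\sY),\label{local}\\
\Bigl|\int\chi\psi m\,dz+\sigma\Delta_\Sigma h\Bigr|\le C\e^{1/2}\bigl((\e\ell)^{1/2}\sN+\sY\bigr).\label{GT}
\end{gather}
\end{lemma}

\begin{proof}
Fix a base point. Over a bounded neighbourhood of it, $w-P\Phi$ is $O(\sN\jz^{-1/2})$ by \eqref{taylor}. It solves \eqref{lin} with $\cL(P\Phi)$ added to $f_2$, and $(\partial_t+\gamma-\cS)(P\Phi)$ subtracted from $f_0$. By \eqref{mode},
\begin{equation}\label{Perr}
\begin{aligned}
\cL(P\Phi)&=O\bigl(\e\ell^{1/2}\bigr)e^{-c|z|}\sN,\\
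(\partial_t+\gamma-\cS)(P\Phi)&=O\bigl(\e^2\ell^{3/2}+\ell^{-3/2}\bigr)e^{-c|z|}\sN .
\end{aligned}
\end{equation}
So \eqref{schauder} gives $\|w-P\Phi\|_{2,X}\le C(\sN+\sY)\jz^{-1/2}$ along the whole fibre over the base point. Integrating against $\chi A\psi$ bounds $h-P$ in $C^{2,1/2}$. The bound for $v$ follows, and then the bound for $m$ from \eqref{mode}. Outside the tube, apply \eqref{schauder} to $w$ itself.

For \eqref{GT}, integrate $m=\cL(h\Phi)+\cL v+f_2$ against $\chi\psi$. By \eqref{mode} and \eqref{sigma}, the first term gives
\[
-\sigma\Delta_\Sigma h+O(\e\ell^{1/2})(\sN+\sY).
\]
In the second term use \eqref{Lexp}. The integral of $\chi\psi Lv$ is exponentially small because $L^*\psi=0$. The integral of $\chi\psi A\Delta_\Sigma v$ vanishes by \eqref{split}. The rest is $O(\e)(\sN+\sY)$. The third term is at most $\e^{1/2}\sY$.
\end{proof}

\subsection{The a priori estimate}

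\begin{proposition}\label{prop:apriori}
There are $\delta_0,C>0$ such that, whenever $1\le\ell\le\delta_0/\e$, every bounded solution of \eqref{lin} on $M\times\R$ satisfies $\sN\le C\sY$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of solutions with
\[
\e\ell\to0,\qquad \sN=1,\qquad \sY\to0 .
\]
We suppress the index and pass to subsequences freely. We shall show that $\sN\to0$.

Consider any sequence of base points $(s_0,t_0)$ and any lengths $1\le R\le C/\e$. If $R/\ell\to0$, let $P$ be the Taylor polynomial. If $R/\ell$ stays away from zero, let $P=0$. In both cases the first two bounds in \eqref{taylor} show that $R^{-3/2}(h-P)$ is $O(\sH)$ where $\mathrm d\le CR$. Steps 1--3 prove the following claim.

\medskip
\noindent$(\ast)$\quad\emph{If $R\le\ell$, then $R^{-3/2}(h-P)(s_0+Rs,t_0+R^3t)$ and its $s$-gradient tend to zero locally uniformly.}

\step{Step 1: the scale of the layer.}
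Let $R$ be bounded. By the proof of Lemma~\ref{lem:local} and the H\"older bound in time, $w-P\Phi$ converges locally in $C^0_tC^2_x$, in Fermi coordinates centred at the base point. If $P\neq0$ then $\ell\to\infty$, so the terms \eqref{Perr} tend to zero.

The limit therefore satisfies the hypotheses of Corollary~\ref{cor:liouville}. If $\ell$ is bounded, the limiting $\gamma$ is positive and the limit is zero. If $\ell\to\infty$, the limit of $h-P$ is affine and vanishes to first order at the origin, so it is zero as well. This proves $(\ast)$ for bounded $R$. As the base points are arbitrary, it also proves
\begin{equation}\label{core}
\sup_{|z|\le z_0}|v|\to0\qquad\text{for every fixed }z_0 .
\end{equation}

\step{Step 2: the weak equation at large scales.}
Let $R\to\infty$. We use two time scales: $\cT=R^3$, only when $R\le\ell$, and $\cT=R^2$. Put
\begin{gather*}
(\tilde z,\tilde s,\tilde t)=\Bigl(\frac zR,\frac{s-s_0}R,\frac{t-t_0}{\cT}\Bigr),\\
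\tilde v=R^{1/2}v,\qquad \tilde m=R^{1/2}m,\qquad \tilde h=R^{-3/2}(h-P).
\end{gather*}
By \eqref{local}, $|\tilde v|+|\tilde m|\le C|\tilde z|^{-1/2}$. Both therefore converge weakly in $L^{3/2}_{\rm loc}$.

If $\e R\to0$, the rescaled space converges to $\R^d$. Otherwise it converges to a fixed dilate of $M$, with a stationary smooth interface. The latter happens only for $\cT=R^2$ and $P=0$.

Let $Z(z)=\int_{-\infty}^z(z-y)\psi(y)\,dy$, so that $Z''=\psi$ and $Z=z_++O(1)$. We test \eqref{lin} with
\[
\zeta=\varphi_1+R^{-1}Z(z)\varphi_2 .
\]
Here $\varphi_1,\varphi_2$ are fixed test functions of $(\tilde z,\tilde s,\tilde t)$, or of $(x,\tilde t)$ in the compact case. Thus $\zeta=O(1)$ and $\nabla\zeta=O(1/R)$. Divide the identity
\[
\iint w\,(-\partial_t+\gamma-\cS)\zeta=\iint(m\Delta\zeta+f_0\zeta)
\]
by $\cT R^{d-5/2}$. Using $|h|\le\ell^{3/2}$, we bound the following contributions.
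\begin{itemize}
\item Replacing $\partial_t\zeta$ by $\partial_t^\circ\zeta$ costs $O(\e^2R+\e^2\ell^{3/2}R^{1/2})$.
\item The terms with $\cS$ and $f_0$ are $O(\e^3\ell^{3/2}R^{3/2}+\e^3R^{5/2})$.
\item If $P\ne0$, the term with $P\Phi$ is $O(\e^3\ell^{3/2}R^{3/2}+(R/\ell)^{3/2})$. To see this, integrate by parts in $t$ at fixed $(z,s)$. The time derivatives of $\Phi$ and of the volume density are $O(\e^3)$.
\end{itemize}
All of these tend to zero, because $\e R\le C$ and $\e\ell\to0$.

Apart from the term $R^{-1}\psi\varphi_2$, the function $\Delta\zeta$ is $O(R^{-2})$. After multiplication by $R^2$, that part converges off the interface to the rescaled Laplacian of $\varphi_1+\tilde z_+\varphi_2$.

In the term $R^{-1}\psi\varphi_2$, freeze $\varphi_2$ and the volume density at $z=0$. The normalised error is $O(R^{-1/2})$. Then apply \eqref{GT} and integrate by parts along $\Sigma$. The error in \eqref{GT} and the term $\Delta_\Sigma P$ are both $o(\e^{1/2})$, so they contribute $o((\e R)^{1/2})=o(1)$.

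With $\mathcal D=-\partial_{\tilde t}+\gamma\cT$, and with rescaled measures and Laplacians, we obtain
\begin{multline}\label{weak}
\frac{R^2}{\cT}\iint\tilde v\,\mathcal D\zeta
+\frac{R^3}{\cT}\iint\tilde h\Bigl(\int\Phi\,\mathcal D\zeta\,dz\Bigr)\\
=\iint_{\tilde z\ne0}\tilde m\,\Delta(\varphi_1+\tilde z_+\varphi_2)
-\sigma\iint\tilde h\,\Delta_{\tilde s}\varphi_2|_{\tilde z=0}+o(1).
\end{multline}
The volume density in the second term, which tends to one, is understood.

\step{Step 3: the Mullins--Sekerka scales.}
Let $R\to\infty$, $R\le\ell$ and $\cT=R^3$. Then $\gamma\cT\to\gamma_*\in[0,\gamma_1]$, and $\gamma_*=0$ exactly when $R/\ell\to0$. By the definition of $\sH$ and the Arzel\`a--Ascoli theorem, $\tilde h$ and its gradient converge locally uniformly. We drop the tildes on the variables. The limit of \eqref{weak} is
\begin{multline}\label{flatMS}
[U]\iint\tilde h\,(-\partial_t+\gamma_*)\varphi_1|_{z=0}\\
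=\iint_{z\ne0}\tilde m\,\Delta(\varphi_1+z_+\varphi_2)-\sigma\iint\tilde h\,\Delta_s\varphi_2|_{z=0}.
\end{multline}
Here $|\tilde m|\le C|z|^{-1/2}$ and $|\tilde h|\le C(1+|s|^{3/2}+|t|^{1/2})$. So the identity extends to Schwartz functions $\varphi_i$.

Let $\theta(s,t)$ be a Schwartz function whose Fourier transform has compact support in $\{\xi\ne0\}$. Choose the $\varphi_i$ so that
\[
\varphi_1+z_+\varphi_2=e^{-|z||\nabla_s|}\theta .
\]
This function is harmonic on each side, and $\varphi_2|_{z=0}=-2|\nabla_s|\theta$. Hence
\[
\iint\tilde h\,\bigl([U](-\partial_t+\gamma_*)+2\sigma|\nabla_s|^3\bigr)\theta=0 .
\]
The symbol does not vanish for $\xi\ne0$. Thus the Fourier transform of $\tilde h$ is supported in $\{\xi=0\}$, and $\tilde h$ is a polynomial in $s$. By the growth bound, $\tilde h=h_0(t)+h_1(t)\cdot s$.

Now take $\varphi_2=0$ and $\varphi_1=\theta(t)\varphi(z/J,s/J)$ in \eqref{flatMS}, and let $J\to\infty$. The right side is $O(J^{d-5/2})$. On the left, $h_1$ and $h_0$ appear with factors $J^d$ and $J^{d-1}$. Since $\varphi$ and $\theta$ are arbitrary, $h_i'+\gamma_*h_i=0$ for $i=0,1$.

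If $\gamma_*>0$, polynomial growth forces $h_i=0$. If $\gamma_*=0$, the $h_i$ are constant, and they vanish at $t=0$ by the choice of $P$. This completes the proof of $(\ast)$.

Taking $R=\ell$ in $(\ast)$ shows that the first two terms of $\sH$ tend to zero. They control the two quotients in $\sH$ for pairs of points with $1+\mathrm d>\ell$. For the other pairs, apply $(\ast)$ with $R=1+\mathrm d$. Therefore
\begin{equation}\label{Hzero}
\sH\to0 .
\end{equation}

\step{Step 4: weak convergence in the bulk.}
Since $\sN=1$, there are points $X_*=(x_*,t_0)$ at which $\jz^{1/2}|v|\ge1/2$. By \eqref{core}, $R:=|z(X_*)|\to\infty$. Assume $z(X_*)>0$; in the other case use the reflected version of $Z$. Take $\cT=R^2$, and use the projection of $X_*$ to the interface as base point. We show that $\tilde v\rightharpoonup0$ on the positive side.

By \eqref{Lexp}, \eqref{mode} and \eqref{local},
\begin{equation}\label{bulk}
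m=(D_+-A_+\Delta)v+O(R^{-2/3})\qquad\text{where }z\ge cR,
\end{equation}
for each fixed $c>0$. So the weak limits satisfy $\tilde m=D_+\tilde v$ for $\tilde z>0$.

Use \eqref{weak} with $\varphi_1=0$. Then $\int\Phi\,\mathcal D\zeta\,dz=O((1+\gamma R^2)/R)$. By \eqref{Hzero}, both terms containing $\tilde h$ are $o(1+\gamma R^2)$. If $\gamma R^2\to\infty$, division by $\gamma R^2$ shows that the weak limit of $\tilde v$ is zero. Otherwise $\gamma R^2\to\gamma_*<\infty$, and the limit satisfies
\[
\iint_{\tilde z>0}\tilde v\,(-\partial_{\tilde t}+\gamma_*-D_+\Delta)\zeta=0
\]
for every smooth compactly supported $\zeta$ that vanishes on the interface.

On a half-space, the odd reflection of $\tilde v$ is a tempered solution of $\partial_{\tilde t}\tilde v+\gamma_*\tilde v=D_+\Delta\tilde v$ on $\R^{d+1}$. It is therefore a polynomial, and it vanishes because $|\tilde v|\le C|\tilde z|^{-1/2}$.

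In the compact case, pair $\tilde v$ with a Dirichlet eigenfunction of the positive phase. Its eigenvalue $\lambda_j$ is positive. The result is a bounded solution of $y'+(\gamma_*+D_+\lambda_j)y=0$ on $\R$, hence zero. So again $\tilde v=0$.

\step{Step 5: pointwise convergence in the bulk.}
Let $\bar h$ be a mollification of $h$ in $t$ at unit scale. By the definition of $\sH$ and \eqref{local}, $\partial_t\bar h$ is bounded and $h-\bar h$ is bounded in $C^2_s$. Hence, where $z\ge R/4$, the function $w'=w-\bar h\Phi$ satisfies
\[
w'=v+O(e^{-cR})\ \text{ in }C_x^2,\qquad
\partial_tw'+\gamma w'=\Delta m+O(R^{-5/2}).
\]

Rescale the metric by $R^{-2}$ and time by $R^{-2}$, keeping the points of $M$ fixed. Let $\eta$ be a cut-off equal to one near $X_*$ and supported in $B_{1/2}(x_*)\times\{|\tilde t|<1\}$. On its support $z\ge R/4$, since the interface moves by only $O(\e^2R)$ in these units. Put $y=R^{1/2}\eta w'$. We use
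\[
\eta\Delta m=\Delta(\eta m)-2\operatorname{div}(m\nabla\eta)+m\Delta\eta,
\]
together with \eqref{bulk} and \eqref{local}. This gives
\begin{gather*}
\partial_{\tilde t}y+\gamma R^2y-D_+\Delta y+A_+R^{-2}\Delta^2y=\Delta k_2+\operatorname{div}k_1+k_0,\\
|k_2|\le CR^{-1/6},\qquad |k_1|+|k_0|\le C .
\end{gather*}
The propagator is
\[
K(\tau)=e^{-\gamma R^2\tau}\,e^{D_+\tau\Delta}\,e^{-A_+R^{-2}\tau\Delta^2}.
\]
The standard short-time bounds for the heat and biharmonic heat kernels of $M$ are unchanged by our dilations. For $0<\tau\le2$ they give the $L^\infty$ operator bounds
\begin{gather*}
\|K\Delta\|\le C\min\{\tau^{-1},R\tau^{-1/2}\},\qquad
\|K\|+\tau^{1/2}\|\nabla K\|+\tau\|\partial_\tau K\|\le C,\\
\|K\operatorname{div}\|+\tau^{1/2}\|\nabla K\operatorname{div}\|+\tau\|\partial_\tau K\operatorname{div}\|\le C\tau^{-1/2}.
\end{gather*}
In Duhamel's formula, $k_2$ contributes $O(R^{-1/6}\log R)$. The contributions of $k_0$ and $k_1$ are uniformly H\"older continuous in space and time.

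Near $X_*$, the sequence $\tilde v$ is therefore equicontinuous up to a uniformly vanishing error. By Step 4 it tends to zero uniformly there. This contradicts the choice of $X_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Consider data with $\sY<\infty$ that vanish for $t<0$, and the solution that vanishes for $t\le0$. For $\gamma=\gamma_1$ it is bounded, by \eqref{energy} and \eqref{schauder}.

Suppose boundedness holds for all such data at some $\gamma\in[\gamma_0,\gamma_1]$, where $\gamma_0=\gamma_1(\e/\delta_0)^3$. By Proposition~\ref{prop:apriori}, the map $f_0\mapsto w$ has $L^\infty$ norm at most $C\e^{-9/2}$. A Neumann series then gives boundedness for all $\gamma'$ with $|\gamma'-\gamma|\le c\e^{9/2}$. After finitely many steps we reach $\gamma_0$.

Now let $w$ be as in the theorem, and extend the data by zero outside $[0,T_\e]$. Then $e^{-\gamma_0t}w$ solves \eqref{lin} with $\ell=\delta_0/\e$ and data multiplied by $e^{-\gamma_0t}$. Apply Proposition~\ref{prop:apriori} and \eqref{local}, and note that $\gamma_0T_\e\le C$.
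\end{proof}

\section{The sharp-interface limit}\label{sec:limit}

\subsection{Existence and convergence}

A solution of \eqref{eq} is a function $u\in C([0,T];C^2(M))$ that satisfies the evolution equation in the sense of distributions. Let $u_A$ be given by Proposition~\ref{prop:approx}.

\begin{theorem}[Sharp-interface limit]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $(\Gamma_t,m)$ be a smooth solution of \eqref{MS} on $[0,T]$, with $\sigma$ given by \eqref{sigma}. There are $\e_0,C>0$ with the following property. If $\e\le\e_0$ and $u_{\rm in}\in C^3(M)$ satisfies
\[
\sum_{j=0}^3\e^j\bigl\|\nabla_g^j\bigl(u_{\rm in}-u_A(0)\bigr)\bigr\|_\infty\le\e^5,
\]
then \eqref{eq} has a unique solution $(u_\e,m_\e)$ on $[0,T]$ with initial value $u_{\rm in}$. For each $t\in[0,T]$, the set $\{u_\e(t)=U(0)\}$ is a normal graph over $\Gamma_t$ with $C^2$ norm at most $C\e$. If $\rho_\e$ is the signed distance to this set, then
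\[
\|u_\e-U(\rho_\e/\e)\|_{L^\infty([0,T]\times M)}+\|m_\e-m\|_{L^\infty([0,T]\times M)}\le C\e .
\]
\end{theorem}

\begin{proof}
We use the dilated variables. Write $u=u_A+w_0+w$, where $w_0=u_{\rm in}-u_A(0)$ is $O(\e^5)$ in $C^3$. By \eqref{dilated} and \eqref{residual}, we must solve \eqref{lin} with $\gamma=0$, $w(0)=0$ and
\begin{align*}
f_0&=\e^3\bigl(S(x,u)-S(x,u_A)\bigr)-\cS w+O(\e^8),\\
f_2&=\bigl(\cF[u]-\cF[u_A]-\cL w\bigr)+\bigl(\e^4\chi b\phi-E[u]\bigr)+O(\e^8).
\end{align*}
Let $\mathcal K$ be the closed convex set of $w\in C([0,T_\e];C^2)$ with $|\!|\!|w|\!|\!|\le\e^{15/4}$. We show that
\begin{equation}\label{goal}
\sY\le C\e^4|\log\e|\qquad\text{for every }w\in\mathcal K .
\end{equation}

\step{Step 1: the smooth terms.}
For $w\in\mathcal K$ we have
\[
\|w\|_{2,X}\le C\bigl(\e^{9/4}e^{-c|z|}+\e^{15/4}\bigr).
\]
By Taylor's formula, $\e^{-3}f_0=O(\e^{9/2})$. The first bracket in $f_2$ is $O(\e^{9/2}e^{-c|z|}+\e^5)$ in $\|\cdot\|_{0,X}$. Since $\jz\le C/\e$, these terms contribute $O(\e^4)$ to $\sY$.

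\step{Step 2: the size of $E$.}
We have $h=O(\e^{9/4})$, $\nabla h=O(\e^{13/4})$, and $\nabla^2h,v=O(\e^{15/4})$. So $u$ satisfies \eqref{jet} and the second relation in \eqref{tang}, with errors measured in $\|\cdot\|_{0,X}$. In particular $\nabla^\top u=O(\e^2)$ in the tube.

Fix a large constant $C_1$. Where $\phi\le C_1\e^2$, the identity $a(0)=0$ and the Lipschitz continuity of the modulus give
\[
\|E\|_{0,X}\le C\|\Delta u\|_{0,X}\|\nabla u\|_{0,X}\le C\e^2(\phi+\e^3).
\]
Where $\phi\ge C_1\e^2$, we are in the tube and $\partial_zu\ge\phi/2$. There
\begin{equation}\label{Eformula}
E=\frac{a(\Delta u)}{|\nabla u|+\partial_zu}\,|\nabla^\top u|^2 .
\end{equation}
The numerator and denominator of the fraction have H\"older norms $O(\phi)$, and the denominator is at least $c\phi$. So $\|E\|_{0,X}\le C\e^4$ in this region. Altogether,
\[
\jz^{2/3}\|E\|_{0,X}\le C\jz^{2/3}\e^2\bigl(\min\{\phi,\e^2\}+\e^3\bigr)\le C\e^4|\log\e| .
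\]
The term $\e^4\chi b\phi$ obeys the same bound.

\step{Step 3: the projection of $E$.}
Where $\phi\ge\e$, formula \eqref{Eformula} gives
\[
E=\e^4\,\frac{a(U'')}{2\phi}\,\sigma^2\Theta^2|\nabla_{g,\Sigma}\kappa|_g^2+O(\e^{9/2}\jz).
\]
On the set $\{\phi\le\e\}$, both $E$ and this leading term are $O(\e^4)$, and the integral of $\psi$ is $O(\e)$. By the definition \eqref{b} of $b$,
\[
\int\chi\psi\bigl(\e^4\chi b\phi-E\bigr)\,dz=O(\e^{9/2}).
\]
This contributes $O(\e^4)$ to $\sY$, and \eqref{goal} follows.

\step{Step 4: existence and uniqueness.}
Map $w\in\mathcal K$ to the solution of the linear problem with the data above. By Theorem~\ref{thm:linear} and \eqref{goal}, this maps $\mathcal K$ into itself for small $\e$. The image is relatively compact in $C([0,T_\e];C^2)$, by \eqref{schauder} and the H\"older bound in time. The data depend continuously on $w$ in the uniform norm. Compactness and uniqueness for the linear problem then show that the map is continuous. Schauder's fixed point theorem gives a solution.

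Let $y$ be the difference of any two solutions with the same initial value. Both are bounded in $C^2$, and $F_r\le-c$ on the relevant compact set, where this constant may depend on the two solutions. Testing with $y$ gives
\[
\frac12\frac d{dt}\|y\|_2^2+c\|\Delta y\|_2^2\le C\bigl(\|y\|_2+\|\nabla y\|_2\bigr)\|\Delta y\|_2+C\|y\|_2^2 .
\]
Interpolation and Gronwall's inequality give $y=0$.

\step{Step 5: the error bounds.}
We have $u-u_A=O(\e^{9/4})$ in $C^2$. Hence
\[
\e m_\e=\cF[u]-E[u]=\e m_A+O(\e^{9/4}),
\]
and $m_\e-m=O(\e)$ by Proposition~\ref{prop:approx}.

Recall that $u_A=U(0)$ on $\Sigma$ and that $u_A=U+O(\e)$ in every $C^k$. By the implicit function theorem, $\{u=U(0)\}$ is a graph over $\Sigma_t$ of size $O(\e^{9/4})$ in the dilated $C^2$ norm. In the original variables its height is $O(\e^{13/4})$ and its $C^2$ norm is $O(\e^{5/4})$. Proposition~\ref{prop:approx}(i) and \eqref{jet} now give the remaining assertions.
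\end{proof}

\subsection{The effect of activity on the limit flow}

For $S=0$, system \eqref{MS} depends on $F$ only through the speed factor $\sigma/[U]$, up to rescaling $m$. It conserves the volume of each phase, and
\[
\frac d{dt}|\Gamma_t|=-\frac1{\sigma[U]}\int_M|\nabla_gm|^2\,dV_g .
\]
For \eqref{MNS} with an odd classifier, $[U]=2$ for every $\nu$. The speed is then governed by $\sigma=\sigma(\nu)$ alone.

\begin{proposition}\label{prop:faster}
In Proposition~\ref{prop:fronts}(ii), let $a$ be odd with $a(r)>0$ for $r>0$. Then $\sigma'(0)>0$.
\end{proposition}

\begin{proof}
Rescaling $z$ and $a$, we may take $\mu=1$. Regard $q=U'$ as a function of $u\in(-1,0)$, and normalise $\Lambda$ to equal $1$ at $u=-1$. By symmetry,
\[
\sigma=\int_{-1}^0\Lambda q\,du\Big/\int_{-1}^0\frac\Lambda A\,du .
\]
The unstable manifold depends smoothly on $\nu$, so we may differentiate. At $\nu=0$ we have $q=(1-u^2)/\sqrt2$, $r=U''=W'(u)$, $A=\Lambda=1$ and $\sigma=\sqrt2/3$. The derivatives with respect to $\nu$ are
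\[
\dot q=-\frac1q\int_{-1}^ua(r)q,\qquad
\dot\Lambda=\int_{-1}^u\frac{a(r)}q,\qquad
\dot A=a'(r)q .
\]
Put $x=-u$, so that $r=x-x^3$. Fubini's theorem gives
\[
\sigma'(0)=\int_0^1a(r)\Bigl(\frac x3-(1-x^2)\operatorname{artanh}x\Bigr)dx+\frac13\int_0^1(1-x^2)\,a'(r)\,dx .
\]
Since $(1-x^2)\operatorname{artanh}x<x$ and $0<r\le m_*$ on $(0,1)$, the first term is greater than $-a(m_*)/3$. The second term is at least
\[
\frac13\int_0^{1/\sqrt3}(1-3x^2)\,a'(r)\,dx=\frac{a(m_*)}3 .\qedhere
\]
\end{proof}

The proposition covers each classifier $\frac2\pi\arctan(Nr)$ used in \cite{MNS}. It is consistent with the larger domain size found in the active computations there.

\subsection{Interpretation and limitations}

Within the class considered here, activity of any strength changes the profile, the coexisting densities and the capillary coefficient. It cannot destabilise a monotone planar front, and it cannot arrest or reverse the smooth large-scale flow. The form $\partial_tu=\Delta_gm$ with a local $m$ matters. Active Model B+ has an additional non-gradient current, is predicted to show reversed ripening and unstable fronts \cite{Tjhung,Fausti}, and is not covered.

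As in \cite{ABC}, the data are well prepared and the result stops at the first singularity of the limit flow. We prove no long-time coarsening rate. The manifold has no boundary, and the classifier is smooth and fixed as $\e\to0$. The sharp-interface limit of the sign-graph inclusion of \cite{MNS} is not treated.

\end{document}
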